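\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[subsection]
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\disc}{disc}
\newcommand{\cC}{\mathcal C}\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}\newcommand{\cT}{\mathcal T}
\newcommand{\sA}{\mathscr A}\newcommand{\sI}{\mathscr I}
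\newcommand{\sJ}{\mathscr J}\newcommand{\sX}{\mathscr X}
\newcommand{\sY}{\mathscr Y}
\newcommand{\CC}{\mathbb C}\newcommand{\FF}{\mathbb F}
\newcommand{\GG}{\mathbb G}\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}\newcommand{\ee}{\mathbf e}
\newcommand{\om}{\underline{\omega}}

\begin{document}
\title{The arithmetic functional equation of Riemann's theta function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the canonical key formula for principally polarized abelian schemes with theta characteristic as an isomorphism of $\mu_4$-torsors over $\ZZ$. In particular, the determinant torsor depends only on the finite flat group scheme $A[4]$ with its pairing and theta characteristic, even in characteristic $2$. For symmetric ample line bundles of any degree $d$ we construct a theta multiplier from $A[12]$ and prove the corresponding isomorphism of $\mu_{12}$-torsors whenever $\gcd(6,d)$ is invertible. Over a field, this describes the Galois action on the twelfth roots of a discriminant attached to the abelian variety.
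\end{abstract}
\maketitle

\section{Introduction}

It is classical that the twelfth root $\eta^2$ of the modular discriminant is a modular form of level $12$. This has an arithmetic counterpart: for an elliptic curve over a field of characteristic not $2$ or $3$, the twelfth roots of the discriminant lie in the field generated by the $12$-torsion. Fukuda and Yoshikawa \cite{FY} made this precise by building the $\mu_{12}$-torsor of these roots out of the torsion points. The purpose of this paper is to give a similar arithmetic form to the functional equation of Riemann's theta function.

Let $\pi:A\to S$ be an abelian scheme of dimension $g$, with Hodge bundle $\om$, and let $\cL$ be a normalized, symmetric, relatively ample line bundle of degree $d$. Its {\em determinant bundle} is
$$\Delta(\cL):=(\det\pi_*\cL)^{\otimes2}\otimes\om^{\otimes d}.$$
After work of Moret-Bailly \cite{MB1,MB2}, Faltings and Chai \cite{FC}, Kouvidakis \cite{Ko} and Polishchuk \cite{Po}, it was shown by Maillot and R\"ossler \cite{MR} that $\Delta(\cL)^{\otimes12}$ is trivial. For $\cL=\Theta$ of degree $1$, Candelori \cite{C1} identified the bundle itself. Using a character due to Deligne, he attached to $A[4]$ a $\mu_4$-torsor $\cM(\Theta)$, and he proved that $\Delta(\Theta)\simeq\cM(\Theta)^{-1}$ as {\em line bundles} over $\ZZ[1/2,i]$. His sequel \cite{C2} compares vector bundles of theta functions with Weil bundles, for separable totally symmetric $\cL$.

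Over a field all line bundles are trivial, whereas a $\mu_{12}$-torsor is an element of $k^\times/k^{\times12}$. We therefore fix a trivialization of $\Delta(\cL)^{\otimes12}$ over $\ZZ$ and study the torsor $\cT(\cL)$ of its twelfth roots. Our main result (Theorem \ref{thm:main}) is a functorial isomorphism of {\em $\mu_{12}$-torsors}
\begin{equation}\label{eq:intro}
\cT(\cL)\stackrel{\simeq}\longrightarrow\cM(A[4])^{-1}\otimes\cM(A[3])^{-1}.
\end{equation}
Here $\cM(A[n])$ depends only on the finite flat group scheme $A[n]$, the Weil pairings of the polarization and of its dual, and the theta characteristic. The formula holds for every $g$, $d$ and $S$, subject to one condition: in characteristics $2$ and $3$, the kernel of the polarization must have tangent space of dimension at most $1$. The condition is empty if $\gcd(6,d)$ is invertible on $S$, and also if $g=1$.

In degree $1$, then, Candelori's formula holds for $\mu_4$-torsors, without adjoining $i$ and without inverting $2$. The isomorphism is unique up to a sign for each parity, which is the ambiguity suggested at the end of \cite{C1}, \S5. In higher degree, \eqref{eq:intro} allows arbitrary inseparable polarizations in characteristic at least $5$. For $g=1$ it recovers a description of the torsor of \cite{FY} by torsion points, and extends it to characteristics $2$ and $3$.

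Sections \ref{sec:lattices} and \ref{sec:mult} construct $\cM(A[n])$ explicitly when $n$ is invertible, including the case of a degenerate Weil pairing. The torsor $\cT(\cL)$ is defined in Section \ref{sec:det}, and \eqref{eq:intro} is proved in Section \ref{sec:key}. Section \ref{sec:arith} gives the consequences for discriminants and computes the multiplier on the ordinary locus in characteristic $2$.

Unlike \cite{C1}, we take the classical transformation law as an input. Over $\CC$ we compute its determinant, as in \cite{MB2} and \cite{Ko}, and we normalize on the Tate curve, as in \cite{FY}. The main difficulty is to leave characteristic $0$, because the moduli stacks involved are not normal. For this we use an explicit form of the isogeny formula of \cite{MB1} and \cite{Po}, together with the deformation theory of truncated Barsotti--Tate groups.

\section{Symplectic lattices with theta characteristic}\label{sec:lattices}

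Throughout, $\ee(x)=e^{2\pi ix}$, and $(p,n)$ denotes either $(2,4)$ or $(3,3)$.

\subsection{}
Let $\Lambda$ be a lattice of rank $2g$ with a non-degenerate alternating form $E$. A {\em theta characteristic} is a quadratic form $q:\Lambda/2\Lambda\to\ZZ/2\ZZ$ with polar form $E$.

\begin{definition}
A {\em frame} $F$ is a basis $e_1,f_1,\dots,e_g,f_g$ such that the sublattices $\Pi_j=\langle e_j,f_j\rangle$ are mutually orthogonal and $E(f_j,e_j)=d_j>0$, with $d_1\mid\dots\mid d_g$. We put
$$d=d_1\cdots d_g,\qquad m_j=d/d_j,\qquad \hat E=\sum_j m_j(f_j\otimes e_j-e_j\otimes f_j).$$
A {\em plane of degree $r$} is a sublattice which occurs as $\Pi_j$ in some frame, with $d_j=r$.
\end{definition}

The $d_j$ and $\hat E$ do not depend on $F$. If $r$ is one of the $d_j$, $E(v',v)=r$ and $E(\langle v,v'\rangle,\Lambda)\subseteq r\ZZ$, then $\langle v,v'\rangle$ is an orthogonal summand. It is therefore a plane, by the theory of elementary divisors. For $v$ primitive in a plane of degree $r$, let
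$$T_v(x)=x-r^{-1}E(v,x)\,v.$$
Then $T_v^2$ preserves $q$, and $T_v$ does so if and only if $q(v)\equiv r\bmod2$. For $j<k$, let
\begin{equation}\label{eq:U}
U_{jk}=T_{f_j+e_k}^{-1}T_{f_j}T_{e_k}^{d_k/d_j}:\qquad e_j\mapsto e_j+e_k,\quad f_k\mapsto f_k-(d_k/d_j)f_j,
\end{equation}
the other vectors of $F$ being fixed.

\begin{lemma}\label{lem:frames}
\begin{itemize}
\item[(i)] The $T_{e_j}$, $T_{f_j}$ and $U_{jk}$ generate $\Sp(\Lambda)$. Thus any two frames are joined by a sequence of such moves and their inverses.
\item[(ii)] Let $t$ be prime to $m_g$. A basis of $\Lambda/t\Lambda$ in which $E$ and $\hat E$ have the same expressions as in a frame lifts to a frame.
\item[(iii)] Let $\xi$ be a character of $\Lambda$ of prime order $\ell$. There are a frame and an index $j$ such that $\xi(e_j)=\ee(1/\ell)$, $\xi$ is trivial on the other vectors of the frame, and $\ell d_j\mid d_{j+1}$ if $j<g$. We call such a frame {\em adapted} to $\xi$.
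\end{itemize}
\end{lemma}

\begin{proof}
(i) We may assume $d_1=1$. The group generated contains each $\SL(\Pi_j)$. Conjugating $U_{1k}$, it contains the maps $X_{u,u'}(x)=x+E(u,x)u'+E(u',x)u$ for primitive $u\in\Pi_1$ and $u'\in\Pi_k$. By induction on $g$, it suffices to move any pair $(e,f)$ with $E(f,e)=1$ to $(e_1,f_1)$.

Using the $\SL(\Pi_j)$, arrange that $e=\sum x_je_j$. The $d_jx_j$ generate the unit ideal. The map $X_{f_1,f_k}$ adds $d_kx_k$ to the coefficient of $f_1$ and preserves the $x_j$, so we can make the $\Pi_1$-component of $e$ primitive. The $\SL(\Pi_j)$ and the $U_{1k}$ then move $e$ to $e_1$. Next, using the $\SL(\Pi_k)$ with $k>1$, arrange that $f=f_1+\sum y_ke_k$. The maps $T_{e_1}$ and $X_{e_1,e_k}$ fix $e_1$ and remove the $y_k$.

(ii) The first $g-1$ steps of this induction work modulo $t$, since $d_1,\dots,d_{g-1}$ are units. What remains is a basis of $\Pi_g/t\Pi_g$. It has determinant $1$, by the condition on $\hat E$, and so it lifts.

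(iii) Choose a frame for which the last index $j$ with $\xi|_{\Pi_j}\neq1$ is as large as possible. If $j<g$ and $\ell\nmid d_{j+1}/d_j$, we could arrange $\xi(f_j)\ne1$ and increase $j$ by applying $U_{j,j+1}$. This proves the divisibility. Now use the $\SL(\Pi_k)$ to make $\xi(e_j)=\ee(1/\ell)$ and all $\xi(f_k)=1$, and use the $U_{kj}$ to make $\xi(e_k)=1$ for $k<j$.
\end{proof}

\subsection{}
Suppose that $m_g$ is odd, and let $W$ be the radical of $E$ on $\Lambda/2\Lambda$. If $d$ is odd, then $W=0$ and we put $\Gamma=\Aut(\Lambda,E,q)$. If $d$ is even, then $W=\Pi_g/2\Pi_g$. In that case we fix a line $P\subset W$ with $q(P)=0$ and put $\Gamma=\Aut(\Lambda,E,q,P)$. An element of $\Gamma$ is {\em elementary} if it has the form $T_v$ or $T_v^2$.

\begin{lemma}\label{lem:stable}
Let $\Lambda'$ be the orthogonal sum of $\Lambda$ and a plane $\langle w,w'\rangle$ of degree $1$ with $q(w)=1$, and let $\Gamma'$ be the corresponding group. Then $\Gamma$ lies in the subgroup $H$ generated by the elementary elements of $\Gamma'$.
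\end{lemma}

\begin{proof}
Let $G_0\subseteq\Sp(\Lambda)$ be generated by the $T_v$ coming from planes of odd degree. It is normal and acts trivially on $W$. By Lemma \ref{lem:frames} and \eqref{eq:U}, $\Sp(\Lambda)$ equals $G_0$ if $d$ is odd, and $G_0\cdot\SL(\Pi_g)$ if $d$ is even. In the second case the stabilizer of $P$ in $\SL(\Pi_g)$ is $\Gamma_0(2)$, which is generated by $T_{e_g}$ and $T_{f_g}^2$ when $e_g$ spans $P$. So it suffices to treat $\gamma\in\Gamma\cap G_0$.

Write $\gamma$ as a word in the generators of $G_0$. Replace each $T_v$ of degree $r$ with $q(v)=0$ by $T_{v+rw}$. The resulting element $h\in H$ fixes $w$ and induces $\gamma$ on $w^\perp/w=\Lambda$. Hence, up to a power of $T_w\in H$, the element $h^{-1}\gamma$ equals
$$X_u(x)=x+E(w,x)u+E(u,x)w$$
for some $u\in\Lambda$. Modulo such powers, $X_u$ is additive in $u$.

Since $q(X_ux)-q(x)=E(q(u)w+u,x)$, the reduction of $u$ lies in $W$ and $q(u)=0$. So $u$ is a sum of vectors $\pm2v$ with $v$ in the frame and, if $d$ is even, of primitive vectors $v\in\Pi_g$ with $q(v)=0$. For $v$ primitive in a plane of degree $r$ we have $X_v=T_{w+v}^{-1}T_wT_v^r$, with commuting factors. In the first case $X_{2v}=X_v^2\in H$. In the second case $q(w+v)=1$ and $r$ is even, so $X_v\in H$.
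\end{proof}

\section{Theta multiplier bundles in arbitrary degree}\label{sec:mult}

\begin{definition}
Let $I$ be a cyclic group of order $n$. A {\em symplectic $n$-group} is a $\ZZ/n\ZZ$-module $V$ with a pairing $\psi:V\times V\to I$, a tensor $\hat\psi\in V\otimes V\otimes I^\vee$ and, if $n=4$, a function $q$ on $V/2V$. We require these data to be isomorphic to the reduction modulo $n$ of some $(\Lambda,E,\hat E,q)$.
\end{definition}

The pairing may be degenerate. Let $W\subseteq V/pV$ be its radical modulo $p$. Contracting one index of $\hat\psi$ with $\psi$ recovers $d$ modulo $n$.

We shall attach to $V$ an $I$-torsor $\cM(V)$, functorially in $(V,I)$. Powers and products of torsors are contracted ones. When $V=\Lambda/n\Lambda$, we take $I=\mu_n(\CC)$, $\zeta_n=\ee(1/n)$ and $\psi=\zeta_n^E$. In that situation we also define {\em good} frames $F$ and elements $[F]$.

\subsection{Case A: $n=4$ and $W=0$}
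Choose a generator $\zeta$ of $I$. Write $\psi=\zeta^{\psi_\zeta}$ and $t_v(x)=x+\psi_\zeta(v,x)v$. Deligne's character (\cite{C1}, \S2; see also \cite{JM}) is a homomorphism $\lambda_\zeta:\Aut(V,\psi,q)\to\ZZ/4\ZZ$, additive under orthogonal sums, such that
\begin{equation}\label{eq:lambda}
\lambda_\zeta(t_v)=1\ \text{ if }q(v)=1,\qquad\lambda_\zeta(t_v^2)=2q(v)\ \text{ for all }v.
\end{equation}
By Lemmas \ref{lem:frames}(ii) and \ref{lem:stable}, these properties determine it. In particular $\lambda_{\zeta^{-1}}=-\lambda_\zeta$.

Call a symplectic basis $(x_j,y_j)$ {\em standard} for $\zeta$ if $\psi(y_j,x_j)=\zeta$, $q(x_1)=q(y_1)$, and $q(x_j)=q(y_j)=0$ for $j>1$. Let $\cD$ be the $I$-torsor generated by symbols $[\zeta;x_j,y_j]$, one for each standard basis, with the relations
$$[\zeta;\gamma x_j,\gamma y_j]=\zeta^{\lambda_\zeta(\gamma)}[\zeta;x_j,y_j],\qquad[\zeta^{-1};-x_j,y_j]=[\zeta;x_j,y_j].$$
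These are consistent because $\zeta^{\lambda_\zeta}$ does not depend on $\zeta$. We set $\cM(V)=\cD^d$. For $d=1$ and fixed $\zeta$, this is the construction of \cite{C1}.

A frame is good if $(e_j/d_j,f_j)$ is standard for $i$, and then $[F]=[i;e_j/d_j,f_j]^d$.

\subsection{Case B: $\dim W=2$}
Let $P\subset W$ be a line, with $q(P)=0$ if $p=2$. The number $\nu$ of such lines is $1$ or $3$ if $p=2$, and $4$ if $p=3$. Consider the set
$$B_P=\{\beta\in V\otimes V\otimes I^\vee:\ \beta-\beta^t=\hat\psi,\ \ \beta\bmod p\in W\otimes P\otimes I^\vee\}.$$
It is non-empty: for a frame in which $e_g$ spans $P$, it contains
$$\beta(F)=\sum_jm_j\,f_j\otimes e_j\otimes\zeta_n^\vee .$$
It is a torsor under the group $\Sigma_P$ of symmetric tensors whose reduction lies in $P\otimes P\otimes I^\vee$. Define $\kappa:\Sigma_P\to I[p]$ by
$$\kappa(v\otimes v\otimes\zeta^\vee)=\zeta^{n/p}\ \text{ if $v$ spans $P$},\qquad
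\kappa(2u\otimes u\otimes\zeta^\vee)=\zeta^{2q(u)}\ \text{ if $p=2$ and $u\in V$}.$$
For $p=3$ this is clearly well defined. For $p=2$, the second rule is the linear form which $q$ induces on symmetric tensors modulo $2$. It is consistent with the first rule because $q(P)=0$ and $P\subset W$. We set
$$\cC_P=\kappa_*B_P,\qquad\cM(V)=\bigotimes_P\cC_P,$$
and regard these $I[p]$-torsors as $I$-torsors.

A frame is good for $P$ if $e_g$ spans $P$ and, when $p=2$, if $q(e_j)=q(f_j)=0$ for all $j<g$. If no such frame exists, we replace the condition at $j=1$ by $q(e_1)=q(f_1)=1$. Let $[F]\in\cC_P$ be the class of $\beta(F)$.

\subsection{Case C: all other cases}
Here $\cM(V)=I$ and every frame is good. If $n=3$ we put $[F]=1$. If $n=4$, all the $m_j$ are even and we put
$$[F]=(-1)^{\frac12\sum_jm_jq(e_j)q(f_j)}.$$

\subsection{}
Write $\cC$ for $\cC_P$ in Case B, and for $\cM$ otherwise.

\begin{lemma}\label{lem:good}
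Let $\ell\neq p$ be a prime.
\begin{itemize}
\item[(i)] Every frame is congruent modulo $\ell$ to a good frame.
\item[(ii)] The element $[F]$ is fixed by the automorphism $e_j\mapsto-e_j$, $f_j\mapsto f_j$, $\zeta_n\mapsto\zeta_n^{-1}$ of $(V,I)$.
\item[(iii)] There is a natural isomorphism $\cC(V,\psi,\hat\psi,q)^\ell\simeq\cC(V,\psi,\ell\hat\psi,q)$. Suppose that replacing one $e_j$ in a good frame $F$ by $\ell e_j$ gives a frame $F'$ of a sublattice. Then $F'$ is good, and $[F]^\ell$ corresponds to $[F']$.
\end{itemize}
\end{lemma}

\begin{proof}
Good frames exist, by Lemma \ref{lem:frames}(ii) and the classification of quadratic forms over $\FF_2$, and goodness depends only on $F$ modulo $p$. Join a given frame to a good one by moves. Raising each move to a power congruent to $1$ modulo $p$ and to $0$ modulo $\ell$ proves (i). Parts (ii) and (iii) follow from the formulas for $[F]$. In Case B the isomorphism is induced by $\beta\mapsto\ell\beta$.
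\end{proof}

By descent, a finite \'etale symplectic $n$-group with $I=\mu_n$, over a $\ZZ[1/p]$-scheme, has an associated $\mu_n$-torsor $\cM(V)$. This is its {\em theta multiplier bundle}.

\section{Determinant torsors on abelian schemes}\label{sec:det}

\subsection{}
A {\em pair} $(A,\cL)$ is an abelian scheme with a normalized, symmetric, relatively ample line bundle. Let $\phi:A\to\hat A$ be its polarization, $K(\cL)=\ker\phi$, and $\cP$ the Poincar\'e bundle. The stack $\sX_{g,d}$ of pairs of degree $d$ is an $\hat A[2]$-torsor over the stack $\sA_{g,d}$ of polarized abelian schemes with $\deg\phi=d^2$. We use two known results.
\begin{itemize}
\item[(F1)] The stack $\sA_{g,d}$ is a flat local complete intersection over $\ZZ$, smooth over $\ZZ[1/d]$. Its ordinary points are dense in each fiber of positive characteristic (\cite{Oo}, \S\S2.3--2.4, and \cite{NO}, Theorem 3.1).
\item[(F2)] Some positive power of $\Delta$ is trivial on $\sX_{g,d}$ (\cite{FC}, Theorem I.5.1; for the stack, see \cite{Po}, Remark 1 after Theorem 0.2).
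\end{itemize}
By (F1), $\sX_{g,d}$ is flat over $\ZZ$, Cohen--Macaulay and reduced. In particular $d$ kills $K(\cL)$, so that $\hat\phi=d\phi^{-1}$ is a homomorphism.

We always equip $A[n]$ with the Weil pairing $\psi$ of $\phi$, with the Weil pairing $\hat\psi$ of $\hat\phi$ on its Cartier dual $\hat A[n]$ and, if $n=4$, with the theta characteristic $e_*^{\cL}:A[2]\to\mu_2$. Isomorphisms $A[n]\simeq A'[n]$ must respect these data unless we say otherwise.

Over $\CC$, let $\Lambda=H_1(A,\ZZ)$, let $E$ be the Riemann form with $E(ix,x)>0$, and write $e_*^{\cL}(x/2)=(-1)^{q(x)}$. We fix the signs of $\psi$ and $\hat\psi$ by requiring them to be the reductions of $E$ and $\hat E$. The opposite convention would replace $\cM$ by its inverse. By flatness, $A[n]$ is a symplectic $n$-group wherever $p$ is invertible.

\subsection{}
Let $(A,\cL)$ be a pair over $\CC$, with a frame $F$. Take the $e_j$ as a basis of $\Lie A$, with coordinates $z_j$. Then $f_j=d_j\tau e_j$ for some $\tau$ in the Siegel upper half-space. Let $D=\mathrm{diag}(d_j)$, and choose $a,b\in\ZZ^g$ with $a_j\equiv q(e_j)$ and $b_j\equiv q(f_j)$. The series
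$$\theta_c^{a,b}(z)=\sum_{x\in c+a/2+D\ZZ^g}\ee\left(\tfrac12x^t\tau x+x^t(z+\tfrac12D^{-1}b)\right),\qquad c\in\ZZ^g/D\ZZ^g,$$
form a basis of $H^0(A,\cL)$ (\cite{BL}, Chapter 3). There is no scalar ambiguity, since the bundle defined by their factor of automorphy is normalized at $z=0$. Put $\Phi^{a,b}=\bigwedge_c\theta_c^{a,b}$ and
$$\delta(F)=(\Phi^{a,b})^{\otimes2}\otimes\left((2\pi i)^gdz_1\wedge\dots\wedge dz_g\right)^{\otimes d}\in\Delta(\cL).$$
Changing the ordering of the basis, or the lifts $a$ and $b$, changes $\Phi^{a,b}$ at most by a sign. So $\delta(F)$ depends only on $F$.

\begin{lemma}\label{lem:moves}
Let $r=d_j$, and take $a_j,b_j\in\{0,1\}$.
\begin{itemize}
\item[(i)] $\delta(U_{jk}F)=\delta(F)$.
\item[(ii)] $\delta(T_{e_j}F)=\epsilon^{m_j}\delta(F)$, where $\epsilon=\ee\left(-\frac{r^2-1}6-\frac{a_j}4-\frac{a_jr}2\right)$. In particular,
\begin{equation}\label{eq:parts}
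\epsilon^4=\ee\left(\frac{r^2-1}3\right),\qquad
\epsilon^9=\begin{cases}(-1)^{r-1}&\text{if }a_j=0,\\ i&\text{if }a_j=1.\end{cases}
\end{equation}
\item[(iii)] Replacing $(e_j,f_j)$ by $(f_j,-e_j)$ multiplies $\delta(F)$ by $((-1)^{a_jb_j}c_r)^{m_j}$, where $c_r=\pm i^r$ depends only on $r$.
\end{itemize}
\end{lemma}

\begin{proof}
Primes refer to the new frame.

(i) The substitution $x'_j=x_j+x_k$, with $a'_j=a_j+a_k$ and $b'_k=b_k-(d_k/d_j)b_j$, permutes the series. The volume form is unchanged.

(ii) Here $\tau'_{jj}=\tau_{jj}+1/r$, and we may take $b'_j=b_j-a_j-r$. Then $\theta'_c=\ee(y(y-a_j-r)/2r)\theta_c$, where $y=c_j+a_j/2$. The sum of $y(y-a_j-r)/r$ over $0\le c_j<r$ is the argument of $\epsilon$, and each value of $c_j$ occurs $m_j$ times.

(iii) Take $(a'_j,b'_j)=(-b_j,a_j)$. Poisson summation in $x_j$ gives
$$\theta_c=\frac{\ee(-z_j^2/2\tau_{jj})\,\ee(a_jb_j/4r)}{\sqrt{-ir\tau_{jj}}}\sum_{c'_j\bmod r}\frac{\ee(c_jc'_j/r)}{\sqrt r}\,\theta'_{c'},$$
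where $c'_k=c_k$ for $k\ne j$. The factor $\ee(-z_j^2/2\tau_{jj})$ is the normalized isomorphism between the two models of $\cL$. The new volume form is the old one divided by $r\tau_{jj}$. Finally, the fourth power of the finite Fourier matrix is the identity, so the square of its determinant is $\pm1$.
\end{proof}

The moves in Lemma \ref{lem:moves} join any two frames. Hence $\delta(F')/\delta(F)$ is a twelfth root of unity. It depends only on the $d_j$, the change of basis and the values of $q$ on $F$, and its fourth power does not depend on $q$. Thus $\delta^{12}$ is independent of the frame, and so is $\delta^4$ if $3\nmid d$. It also follows that $\gamma\mapsto\delta(\gamma F)/\delta(F)$ is a character of $\Aut(\Lambda,E,q)$ which does not depend on $F$.

\subsection{}
We now compare $\delta$ with isomorphisms that exist integrally. Part (ii) below is an explicit case of the isogeny formula (\cite{MB1}, VIII.1.1.3; \cite{Po}, Theorem 1.1). A {\em test ring} is a reduced, $\ell$-torsion-free, complete noetherian local ring with residue field $\overline\FF_\ell$. Identities over such a ring can be checked at its complex points.

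\begin{lemma}\label{lem:twist}
\begin{itemize}
\item[(i)] Over any base, a point $x\in\hat A[4]$, with $\xi=2x$, determines an isomorphism $\rho_x:\Delta(\cL)\to\Delta(\cL\otimes\cP_\xi)$. Adding $\eta\in\hat A[2]$ to $x$ multiplies $\rho_x$ by the Weil pairing $e_2(\hat\phi\xi,\eta)$.

Over $\CC$, regard $x$ as a character of $\Lambda$. If $x(e_j)=\pm i$ and $x$ is trivial on the other vectors of $F$, then $\rho_x\delta(F)=(-1)^{m_jb_j}\delta(F)$. For all $x$ and $F$ we have $(\rho_x\delta(F))^4=\delta(F)^4$.
\item[(ii)] Let $\alpha:A\to B$ be an isogeny of ordinary abelian schemes over a test ring, with kernel $\mu_\ell$. Let $(B,\cL_B)$ be a pair, let $\cL=\alpha^*\cL_B$, and let $\xi$ generate $\ker\hat\alpha\simeq\ZZ/\ell\ZZ$. Let $N>0$, with $\ell\mid N$ if $\ell\le3$.

There is an isomorphism $\Delta(\cL_B)^{N\ell}\simeq\Delta(\cL)^N$ which takes $\delta(F)^{N\ell}$ to $\delta(F')^N$ at every complex point. Here $F$ is any frame of $B$ adapted to $\xi$, and $F'$ is the frame of $A$ obtained by replacing $e_j$ by $\ell e_j$.
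\end{itemize}
\end{lemma}

\begin{proof}
Let $\hat\cL$ be the normalized symmetric line bundle on $\hat A$ with fibers
$$\hat\cL_\xi=\det\pi_*(\cL\otimes\cP_\xi)\otimes(\det\pi_*\cL)^{-1}.$$
Translation by $y$ carries $\cL$ to $\cL\otimes\cP_{\phi y}\otimes\cL_y$, so $\phi^*\hat\cL\simeq\cL^{-d}$. Hence $\hat\cL$ induces the homomorphism $-\hat\phi$, and $\hat\cL_\xi^{2k}\simeq\cP^{-1}_{(k\hat\phi\xi,\xi)}$. If $k\xi=0$, this gives a canonical generator of $\hat\cL^{2k}_\xi$.

We compute this generator over $\CC$. A normalized line bundle on an abelian variety has a canonical connection, coming from a metric with translation-invariant curvature. For $v$ in the Lie algebra, let $h(v)$ be the parallel transport of the normalization along $[0,v]$. This construction commutes with tensor products and with pull-back by homomorphisms. If $v$ lifts $\xi$, then the canonical generator is $h_{\hat\cL}(v)^{2k}$. Indeed, the connection on $\cP$ is trivial on both axes, and its curvature vanishes on the triangle with vertices $0$, $(k\hat\phi v,0)$, $(k\hat\phi v,v)$ because $\hat E$ is alternating.

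For real $s$, put $y=s\tau e_j$. Then $\phi(y)$ is the character which sends $e_j$ to $\ee(s)$ and the other frame vectors to $1$. Shifting the summation index gives
$$\theta_c^{a+2se_j,b}(z)=\ee(sb_j/2d_j)\,\ee(sz_j)\,\ee(\tfrac12s^2\tau_{jj})\,\theta_c^{a,b}(z+y).$$
In this model the squared norm on $\cL$ is $|\theta|^2\exp(-2\pi\,\mathrm{Im}\,z^t(\mathrm{Im}\,\tau)^{-1}\mathrm{Im}\,z)$, whence $h_\cL(y)=\ee(-\frac12s^2\tau_{jj})$. The factor $\ee(sz_j)$ is a normalized isomorphism. Taking determinants and writing $h_s=h_{\hat\cL}(\phi y)=h_\cL(y)^{-d}$, we obtain
\begin{equation}\label{eq:shift}
(\Phi^{a+2se_j,b})^2=\ee(sm_jb_j)\,h_s^2\,(\Phi^{a,b})^2.
\end{equation}

(i) Let $\rho_x$ be multiplication by the canonical generator of $\hat\cL_\xi^2\simeq\hat\cL_x^8$. It comes from $\cP_{(\hat\phi\xi,2x)}\simeq\cP_{(2\hat\phi\xi,x)}$, so its dependence on $x$ is given by the Weil pairing. The next assertion is \eqref{eq:shift} with $s=\pm1/2$. The last assertion is trivial if $\xi=0$. Otherwise it follows for frames adapted to $\xi$, and then for all frames, because the transformation of $\delta^4$ does not depend on $q$.

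(ii) The eigenspace decomposition for $\mu_\ell$ is $\pi_*\cL=\bigoplus_k\pi_*(\cL_B\otimes\cP_{k\xi})$. We take $|k|<\ell/2$ if $\ell$ is odd, and $k=0,1$ if $\ell=2$. Also $\alpha^*:\om_B\to\om_A$ is $\ell$ times an isomorphism, since $\alpha$ induces an isogeny of degree $\ell$ between formal tori. Together with $\hat\cL_{B,k\xi}\simeq\hat\cL_{B,\xi}^{k^2}$, this gives
$$\Delta(\cL)\simeq\Delta(\cL_B)^\ell\otimes\hat\cL_{B,\xi}^{2t},\qquad t=\sum_kk^2.$$
Here $t=\ell(\ell^2-1)/12$ for odd $\ell$ and $t=1$ for $\ell=2$. Thus $\ell\mid Nt$, and the $N$-th power of the last factor has a canonical generator.

At a complex point, the theta basis of $F'$, with $a'_j=\ell a_j$, consists of the series $\theta_c^{a+2ke_j/\ell,b}$ of $B$. The volume form of $F'$ is that of $F$ divided by $\ell$. By \eqref{eq:shift}, $\delta(F')=\pm h_{1/\ell}^{2t}\delta(F)^\ell$. The sign is $+$ for odd $\ell$, since $\sum k=0$, and $N$ is even for $\ell=2$. Raising to the $N$-th power proves (ii).
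\end{proof}

\subsection{}
Let $\cN$ be a line bundle on a stack which is flat over $\ZZ$. A generator of $\cN$ over $\QQ$ is {\em integral} if it extends to a generator of $\cN$. This can be tested on a faithfully flat cover.

\begin{lemma}\label{lem:descent}
Let $\sY$ be normal, flat and of finite type over $\ZZ_{(\ell)}$, and let $\sY'\to\sY$ be finite, faithfully flat and \'etale over $\QQ$. Let $s$ be a generator over $\QQ$ of a line bundle on $\sY'$. If some positive power of $s$ is integral, and $\mathrm{pr}_1^*s/\mathrm{pr}_2^*s$ is integral on $\sY'\times_\sY\sY'$, then $s$ is integral.
\end{lemma}

\begin{proof}
The quotient is a descent datum, since the cocycle condition holds over $\QQ$. So the line bundle and $s$ descend to $\sY$. On a normal base, a generator is integral as soon as one of its powers is.
\end{proof}

\begin{proposition}\label{prop:integral}
The section $\delta^{12}$ comes from a trivialization of $\Delta^{12}$ over $\sX_{g,d}$. If $3\nmid d$, the same holds for $\delta^4$.
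\end{proposition}

\begin{proof}
Let $N$ be $12$ or $4$ accordingly. For an elliptic curve $C$ with $\cL=\cO(0)\otimes\om$, Jacobi's derivative formula says that $\delta^4\in\om^{12}$ is the discriminant. Taking products with such a curve over $\ZZ_{(\ell)}$ reduces the case $g=1$ to the case $g=2$. So assume $g\ge2$.

{\em Step 1: rationality.} Each component of $\sX_{g,d,\CC}$ contains a family $\tau=\tau_0D^{-1}$. This is the $g$-th power of the Tate curve, defined over $\ZZ((w))$ with $w=\ee(\tau_0/24d)$. Divide all the $\theta_c$ by $\ee(a^tz/2)$, and divide each one by the constant $\ee((c+a/2)^tD^{-1}b/2)$. The resulting series have integer coefficients and form a basis of $\pi_*\cL$ over $\ZZ((w))$ (\cite{FC}, Chapters II--III). The product of the constants lies in $\mu_4$. Hence $\delta(F)$ generates $\Delta$ over $\ZZ((w))$.

By (F2), some $\Delta^{Nk}$ has a trivialization $s_0$ over $\sX_{g,d}$. The holomorphic function $\delta^{Nk}/s_0$ is locally constant, by Koecher's principle. Its values are units of $\ZZ((w))$, and so equal $\pm1$. Therefore $\delta^N$ is a section of the finite \'etale cover of $2k$-th roots of $s_0^2$, and in particular it is algebraic. On each component it takes a $\QQ((w))$-rational value at a $\QQ((w))$-point. It is thus invariant under $\Aut(\CC)$ and defined over $\QQ$. Its $2k$-th power is integral.

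{\em Step 2: primes $\ell\nmid d$.} Apply Lemma \ref{lem:descent} to $\sX_{g,d}\to\sA_{g,d}$ over $\ZZ_{(\ell)}$. Its second hypothesis holds by Lemma \ref{lem:twist}(i).

{\em Step 3: primes $\ell\mid d$.} We use induction on $d$. Since $\sX_{g,d}$ is Cohen--Macaulay, integrality can be checked in codimension $1$. By (F1) it suffices to treat an ordinary pair $(A,\cL)$ over a test ring, and we may pass to finite flat extensions of test rings.

The group $K(\cL)$ is its own Cartier dual and has order divisible by $\ell$. Its identity component is therefore non-trivial and of multiplicative type, so it contains a copy of $\mu_\ell$. Over $\mu_\ell$ the theta group is commutative, because $\Hom(\mu_\ell,\ZZ/\ell\ZZ)=0$. It is then diagonalizable, and so it splits. Thus $\cL$ descends along $\alpha:A\to B=A/\mu_\ell$ (\cite{Mu}, \S23).

After a finite flat extension, the descended polarization comes from a symmetric bundle $\cL_B$. Then $\cL=\alpha^*\cL_B\otimes\cP_\eta$ with $\eta\in\hat A[2]$. If $\ell$ is odd, we can modify $\cL_B$ to make $\eta=0$. If $\ell=2$, we may assume $\eta=0$ by Lemma \ref{lem:twist}(i). Now Lemma \ref{lem:twist}(ii) reduces the assertion to $(B,\cL_B)$, which has degree $d/\ell$.
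\end{proof}

The triviality of $\Delta^{12}$ is the theorem of \cite{MR}. What we need from Proposition \ref{prop:integral} is the particular trivialization, since even a change of sign would alter the torsor of its roots.

\begin{definition}
The {\em determinant torsor} $\cT(\cL)$ is the fppf $\mu_{12}$-torsor of sections of $\Delta(\cL)$ whose twelfth power is $\delta^{12}$. We write $\cT_4$ and $\cT_3$ for its push-outs along the ninth power $\mu_{12}\to\mu_4$ and the fourth power $\mu_{12}\to\mu_3$.
\end{definition}

Thus $\cT=\cT_4\otimes\cT_3$. If $3\nmid d$, then $\cT_3$ is trivial and $\cT_4$ is the torsor of fourth roots of $\delta^4$ in $\Delta(\cL)$.

\section{The canonical key formula for torsors}\label{sec:key}

A pair over $S$ is {\em $p$-admissible} if $\dim\Lie K(\cL)_s\le1$ at every point $s$ of characteristic $p$. This is automatic if $p\nmid d$, if $p$ is invertible on $S$, or if $g=1$.

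\begin{theorem}[Canonical key formula for torsors]\label{thm:main}
Let $(p,n)$ be $(2,4)$ or $(3,3)$.
\begin{itemize}
\item[(a)] For every pair $(A,\cL)$ over a $\ZZ[1/p]$-scheme, there is an isomorphism of $\mu_n$-torsors
$$\cT_n(\cL)\simeq\cM(A[n])^{-1},$$
compatible with base change.
\item[(b)] For $p$-admissible pairs over an arbitrary scheme, every isomorphism $\gamma:A[n]\to A'[n]$ induces an isomorphism $\gamma_*:\cT_n(\cL)\to\cT_n(\cL')$. These are compatible with composition and base change, and they agree with those given by {\rm(a)} where $p$ is invertible. They are determined by these properties.
\end{itemize}
Consequently $\cM$ extends to all finite flat data which are fppf-locally the $n$-torsion of a $p$-admissible pair, in such a way that {\rm(a)} holds for all $p$-admissible pairs over $\ZZ$. The extension with this property is unique.
\end{theorem}

The last assertions follow from (b) by fppf descent. Taking both values of $n$ gives \eqref{eq:intro}. We prove (a) and (b) in turn.

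\subsection{}
Put $N=9$ if $n=4$, and $N=4$ if $n=3$. In Case B, fix a line $P$.

\begin{lemma}\label{lem:complex}
Over $\CC$, the element $s=\delta(F)^N\otimes[F]$ of $\cT_n\otimes\cC$ does not depend on the good frame $F$.
\end{lemma}

\begin{proof}
Let $n=3$. In Case C, no move of Lemma \ref{lem:moves} changes $\delta^4$. In Case B the only one that does is $T_{e_g}$, with factor $\ee(-m_g/3)$. The $U_{jk}$, and the $\SL(\Pi_j)$ with $j<g$, act trivially on $W$. So $\delta^4$ transforms by the character of $\SL(W)\simeq\SL_2(\FF_3)$ that takes $T_{e_g}$ to $\ee(-m_g/3)$. The action on $\cC_P$ factors through the stabilizer of $P$ in $\SL(W)$. This is generated by $-1$ and $T_{e_g}$, which act by $1$ and $\ee(m_g/3)$, as required.

Let $n=4$, in Case C. Then $4\mid d$ and all the $m_j$ are even. The moves (i) and (iii) of Lemma \ref{lem:moves} preserve $\delta^9$, and they preserve $\sum m_ja_jb_j$ modulo $4$. The move (ii) multiplies both $\delta^9$ and $[F]$ by $(-1)^{a_jm_j/2}$.

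Finally let $n=4$, in Case A or B. Any two good frames differ by an element of $\Gamma$. We must therefore show that $\Gamma$ acts on $\cT_4$ and on $\cC$ by inverse characters. Both characters are restrictions of the corresponding characters of $\Gamma'$. By Lemma \ref{lem:stable}, it suffices to check elementary elements $T_v^k$, in every dimension.

Let $v$ lie in $\Pi_j$. By \eqref{eq:parts}, $T_v^k$ acts on $\cT_4$ by
$$i^{km_j}\ \text{ if }q(v)=1,\qquad(-1)^{(d_j-1)km_j}\ \text{ if }q(v)=0.$$
In Case A we have $T_v\equiv t_v^{-d_j}$ and $dd_j\equiv m_j$ modulo $4$. So \eqref{eq:lambda} gives the inverse values on $\cD^d$.

In Case B, choose a frame in which $e_g$ spans $P$, and in which $v$ is either $e_j$ or $f_g$. Then
$$T_v^k\beta(F)-\beta(F)=\pm km_j\,v\otimes v\otimes\zeta_4^\vee.$$
If $v$ spans $P$, then $\kappa$ takes this to $(-1)^k$. Otherwise $km_j$ is even, and the value is $(-1)^{q(v)km_j/2}$. In both cases we obtain the same sign as on $\cT_4$.
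\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
Cases A, B and C cut $\sX_{g,d}[1/p]$ into open and closed pieces. Let $\sY$ be the finite \'etale cover obtained by choosing $P$ in Case B.

By Lemma \ref{lem:complex}, $s$ is a holomorphic, hence algebraic, section of the finite \'etale torsor $\cT_n\otimes\cC$ over $\sY_\CC$. Take the Tate family attached to a good frame. There the points $f_j/n$ are rational over $\QQ((w))$, and Galois acts on the $e_j/n$ by the cyclotomic character. So $[F]$ is rational, by Lemma \ref{lem:good}(ii). As $\delta(F)$ is rational too, $s$ is defined over $\QQ$, as in Step 1 of Proposition \ref{prop:integral}.

It remains to show that $s$ is integral at each prime $\ell\ne p$. If $\ell\nmid2d$, this follows from normality. If $\ell=2$, then $n=3$ and $[F]$ does not depend on $q$, so the maps $\rho_x$ preserve $s$. For odd $d$, Lemma \ref{lem:descent} then applies over the \'etale cover of $\sA_{g,d}$ defined by the choice of $P$.

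If $\ell\mid d$, the argument of Step 3 reduces us to $\cL=\alpha^*\cL_B$ over a test ring. It uses a twist only when $\ell=2$, where we have just seen that this is allowed. Note that $\ell\mid N$ if $\ell\le3$. At each complex point, Lemmas \ref{lem:frames}(iii) and \ref{lem:good}(i) provide a frame of $B$ which is both adapted and good. By Lemmas \ref{lem:twist}(ii) and \ref{lem:good}(iii), there is therefore an isomorphism over the test ring which takes $s(B,\cL_B)^\ell$ to $s(A,\cL)$. Induction on $d$ shows that $s$ is integral.

This proves (a) in Cases A and C. In Case B we have sections $s_P$ for the $\nu$ choices of $P$. Their product, raised to the power $\nu$, descends to a section of $\cT_n^{\nu^2}\otimes\cM^\nu$. This torsor is $\cT_n\otimes\cM$, because $\nu^2\equiv1\bmod n$ and $\nu\equiv1\bmod p$.
\end{proof}

\subsection{}
We now work over $\ZZ_{(p)}$. Let $\sI'$ be the stack of tuples $(A,\phi,A',\phi',\gamma)$, where $\phi$ and $\phi'$ are $p$-admissible polarizations and $\gamma:A[n]\to A'[n]$ is an isomorphism of group schemes that is only required to respect $\psi$. For odd $p$ and separable polarizations, the next lemma is essentially contained in \cite{We}.

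\begin{lemma}\label{lem:smooth}
The stack $\sI'$ is smooth over $\ZZ_{(p)}$.
\end{lemma}

\begin{proof}
This is clear over $\QQ$. Let $R\to R_0=R/J$ be a small extension of artinian local rings with residue field $k=\overline\FF_p$. We must lift a point $(A_0,\phi_0,A'_0,\phi'_0,\gamma_0)$ over $R_0$.

By admissibility, the image of $\Lie\phi$ has codimension at most $1$. So the map
\begin{equation}\label{eq:wedge}
\Lie\hat A_k\otimes\Lie A_k\longrightarrow\textstyle\bigwedge^2\Lie\hat A_k,\qquad u\otimes v\longmapsto u\wedge(\Lie\phi)(v),
\end{equation}
is surjective. Its cokernel contains the obstruction to lifting a polarized abelian scheme (\cite{Oo}, \S\S2.3--2.4). Hence there is a lift $(A,\phi)$. Put $G=A[n]$.

We use Grothendieck's theorem (\cite{Il}, Th\'eor\`eme 4.4), combined with that of Serre and Tate: for an abelian scheme $B_0$ over $R_0$, the map $B\mapsto B[n]$ is a bijection between isomorphism classes of lifts of $B_0$ and of the truncated Barsotti--Tate group $B_0[n]$. Surjectivity gives a lift $A'$ and an isomorphism $\gamma:G\to A'[n]$ lifting $\gamma_0$.

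Injectivity implies that a homomorphism $u_0:B_0\to C_0$ extends to given lifts $B$ and $C$ as soon as it does so on $n$-torsion. To see this, compare the lift $B\times C$ with its twist by the automorphism $(x,y)\mapsto(x,y+u_0x)$ of $B_0\times C_0$. Now $\phi'_0$ lifts on $n$-torsion, by transport of $\phi$ along $\gamma$. So it lifts to a polarization $\phi'$.

Write $\gamma^*\psi'/\psi=1+c$. The function $c$ is biadditive, so it lies in $J\otimes(\Lie\hat A_k)^{\otimes2}$, where we identify $\Lie\hat A_k$ with $\Hom(G_k,\GG_a)\subset\cO(G_k)$. In the same way, the automorphisms of $G$ that are trivial modulo $J$ form the group $J\otimes\Lie\hat A_k\otimes\Lie A_k$. Composing $\gamma$ with one of them changes $c$ by its image under \eqref{eq:wedge}, up to sign, where $u\wedge u'$ is read as $u\otimes u'-u'\otimes u$. It therefore suffices to show that the matrix of $c$ is alternating.

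For $p=3$ this follows from skew-symmetry. For $p=2$ we must also show that the diagonal vanishes. The pairing $\psi$ is the commutator pairing of a central extension of $G$ by $\GG_m$, namely the restriction of the theta group of $(1,\phi)^*\cP^{\otimes2}$ (\cite{Mu}, \S23). The same holds for $\psi'$. Since $G$ is semi-local, these extensions are given by cocycles. Thus $1+c=z/z^t$ for a unit $z\in\cO(G)^{\otimes2}$.

The reduction $\bar z$ over $k$ is symmetric, and $c\bar z=z-z^t$ has an alternating matrix. So $c\bar z=y-y^t$ for some $y\in J\otimes\cO(G_k)^{\otimes2}$. Then $c=y\bar z^{-1}-(y\bar z^{-1})^t$ is alternating as well.
\end{proof}

\subsection{}
In characteristic $2$ the choice of a theta characteristic destroys normality. To get around this, we need to know how $\gamma_*$ acts on frames.

\begin{lemma}\label{lem:match}
Let $\gamma:A[4]\to A'[4]$ be an isomorphism for two pairs over $\CC$ with $\dim W\le2$. For each frame $F$ there is a frame $F'$ such that, modulo $4$,
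$$\gamma e_j=u_je'_j,\qquad\gamma f_j=f'_j,\qquad u_j=\pm1.$$
For any such frames, $\gamma_*\delta(F)^9=\delta(F')^9$.
\end{lemma}

\begin{proof}
We have $d\equiv d'\bmod4$, and $m_g$ and $m'_g$ are odd. So there are signs $u_j$ with $d_j\equiv u_jd'_j$ and $m_j\equiv u_jm'_j$ modulo $4$. Lemma \ref{lem:frames}(ii) then gives $F'$. Conversely, these congruences hold whenever $F$ and $F'$ are related as in the statement.

The relation is preserved if we apply $U_{jk}$ to $F$ and $U_{jk}^{u_ju_k}$ to $F'$. It is also preserved if we apply $T_v$ to $F$ and $T_{v'}^{u_j}$ to $F'$, where $v$ is $e_j$ or $f_j$. By Lemma \ref{lem:moves}, $T_v$ multiplies $\delta^9$ by the $m_j$-th power of a fourth root of unity. This root depends only on $q(v)$, on the parity of $d_j$, and on whether $v$ is $e_j$ or $f_j$. For $v=f_j$ this follows by conjugating the move (ii) by the move (iii), which contributes the sign $(-1)^{b_j(b_j+d_j)}$.

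So these moves do not change $\gamma_*\delta(F)^9/\delta(F')^9$, and we may assume that $F$ is good. Then $F'$ is good and $\gamma[F]=[F']$, so the assertion follows from the definition of $s$. In Case B this argument applies to each $s_P$, and hence to the isomorphism formed from them.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
Let $\sI\subseteq\sI'$ be the closed substack on which $\gamma$ also respects $\hat\psi$. We first show that it is smooth.

At a point of characteristic $p$, admissibility and self-duality show that Frobenius and Verschiebung on $\ker\phi$ have kernels of order at most $p$. So the $p$-torsion of $\ker\phi$ has order at most $p^2$. Since $\ker\phi$ has order $d^2$, it follows that $\hat\phi$ is not divisible by $p$. Hence $\hat\psi$ differs from its inverse at this point.

On each connected component of $\sI'$, the map $\gamma$ takes $\hat\psi$ either to $\hat\psi'$ or to its inverse. Indeed, this can be checked in characteristic $0$, where $\hat E$ is the Pfaffian adjugate of $E$ and $\det\gamma=\pm1$ modulo $n$. Thus, along the special fiber, $\sI$ is a union of components of $\sI'$. On these components $\dim W\le2$ in characteristic $0$, by semicontinuity.

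Let $\sJ$ be the stack over $\ZZ_{(p)}$ of two $p$-admissible pairs together with an isomorphism $\gamma$. Part (a) gives a section $\gamma_*$ of $\cT_n(\cL)^{-1}\otimes\cT_n(\cL')$ over $\sJ_\QQ$, and we must show that it is integral. If $p=3$, then $\sJ\to\sI$ is \'etale and this follows from normality.

Let $p=2$. The symmetric bundles inducing $\phi'$ correspond bijectively to their theta characteristics, since both form torsors under $\hat A'[2]=\Hom(A'[2],\GG_m)$. So $\cL$ and $\gamma$ determine $\cL'$, and $\sJ\to\sI$ is an $\hat A[2]$-torsor. By Lemma \ref{lem:descent}, it suffices to prove that
$$\gamma_*\circ\rho_x=\rho_{x'}\circ\gamma_*\qquad\text{for }x\in\hat A[4],\quad x'=\hat\gamma^{-1}x,$$
at complex points with $\dim W\le2$.

This is trivial if $2x=0$. Otherwise, choose $F$ adapted to $2x$, and $F'$ as in Lemma \ref{lem:match}. Adding a $2$-torsion point to $x$ multiplies both sides by the same sign. We may therefore assume that $x(e_j)=i$ and that $x$ is trivial on the other vectors of $F$. By Lemma \ref{lem:twist}(i), and by Lemma \ref{lem:match} applied before and after the twist, both sides take $\delta(F)^9$ to $(-1)^{m_jb_j}\delta(F')^9$.

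Thus $\gamma_*$ is integral, and it glues with the isomorphism given by (a) over $\ZZ[1/p]$. It is unique because $\sJ$ is flat. The proof of Lemma \ref{lem:smooth} shows that $\sJ$ is smooth over the stack of pairs. So the stack of composable isomorphisms is also flat over $\ZZ_{(p)}$, and compatibility with composition follows from characteristic $0$.
\end{proof}

\begin{remark}
Every component of $\sX_{g,d,\QQ}$ has a $\QQ((w))$-point, so its only roots of unity are $\pm1$. By flatness, the isomorphism of Theorem \ref{thm:main} is therefore unique up to a sign on each such component. For $d=1$ there are two of them, the even and the odd. Restricting to $\ZZ[1/2,i]$ and passing to line bundles gives the main theorem of \cite{C1}.
\end{remark}

\begin{remark}
We have not decided whether part (b) holds without admissibility. In that case \eqref{eq:wedge} is no longer surjective, and the proof of Lemma \ref{lem:smooth} fails. The question arises only in characteristic $p\in\{2,3\}$, with $p\mid d$ and $g\ge2$.
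\end{remark}

\section{Arithmetic functional equations}\label{sec:arith}

\subsection{}
For a pair over a field $k$, choose a basis $b$ of $\Delta(\cL)$ and define the {\em discriminant}
$$\disc(A,\cL)=\delta^{12}/b^{12}\in k^\times/k^{\times12}.$$
This is the Kummer class of $\cT(\cL)$, so Theorem \ref{thm:main} has the following consequence.

\begin{corollary}
If $\mathrm{char}\,k\ne2,3$, the twelfth roots of $\disc(A,\cL)$ lie in $k(A[12],\mu_{12})$, and the Galois group acts on them as it acts on $\cM(A[4])^{-1}\otimes\cM(A[3])^{-1}$. If $\mathrm{char}\,k=p\in\{2,3\}$, the discriminant of a $p$-admissible pair is determined by the group scheme $A[12]$ with its pairings and theta characteristic.
\end{corollary}

For example, let $d=1$ and suppose that $k$ contains a primitive fourth root of unity $i$. Then a Galois automorphism $\sigma$ multiplies each fourth root of $\delta^4$ by $i^{-\lambda_i(\sigma|A[4])}$. This is the functional equation of $\vartheta^2$, with the Galois group in place of the theta group.

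For an elliptic curve with $\cL=(\cO(0)\otimes\om)^3$, one has $\Delta(\cL)\simeq\om^{11}$ (\cite{Po}, Proposition 5.1). The section $\delta^{12}$ is a nowhere vanishing modular form over $\ZZ$, and it is a twelfth power over $\ZZ((w))$. So it is the eleventh power of the usual discriminant, and $\disc(A,\cL)$ is the inverse of the class studied in \cite{FY}.

\subsection{Case $d=1$, $A$ ordinary}
We end by computing the multiplier in characteristic $2$ on the ordinary locus. More generally, let $(A,\Theta)$ have degree $1$ over any base, and let $H\subset A[4]$ be an isotropic subgroup that is locally isomorphic to $\mu_4^g$.

A {\em splitting} is a tuple $x=(x_1,\dots,x_g)$ of mutually orthogonal points of $A[4]$ that maps to a basis of $A[4]/H$. Splittings exist fppf-locally. Given one, there is a unique locally constant $a\in\{0,1\}^g$ such that $y(x)=\sum a_jx_j$ satisfies $e_*^\Theta(2h)=\psi(2y(x),h)$ for $h\in H$.

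\begin{proposition}
Each splitting $x$ determines a section $\delta(x)$ of $\cT_4(\Theta)\simeq\cM(A[4])^{-1}$, and
\begin{align*}
\delta(xU)&=\det(U)\,\delta(x)&&\text{for }U\in\GL_g(\ZZ/4\ZZ),\\
\delta(x')&=\psi(y(x),y(x'))\,\delta(x)&&\text{if }x'\equiv x\bmod H.
\end{align*}
\end{proposition}

\begin{proof}
A splitting identifies $(A[4],\psi)$ with $\mu_4^g\times(\ZZ/4\ZZ)^g$, and it identifies the theta characteristic with a point $(a,\beta)$ of $Q=(\ZZ/2\ZZ)^g\times\mu_2^g$. By Theorem \ref{thm:main}, $\cT_4$ is then the pull-back of a torsor on $Q$. By Lemma \ref{lem:match}, the elements $\delta(F)$, for frames lifting the standard basis, define a section of this torsor over $Q_\CC$.

On the Tate family, with $u_j=\ee(z_j)$ and $\beta_j=(-1)^{b_j}$, this section is
$$\prod_j\beta_j^{a_j}\Big(\sum_{k\in\ZZ}\beta_j^k\,w^{3(2k+a_j)^2}u_j^k\Big)^2\otimes\frac{du_1}{u_1}\wedge\dots\wedge\frac{du_g}{u_g}.$$
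This is a generator over $Q\otimes\ZZ((w))$. So the section is defined over $\QQ$ and is integral. Let $\delta(x)$ be its pull-back.

The two formulas are identities on the product of $Q$ with the group scheme of changes of splitting. This product is flat over $\ZZ$, so we may check them over $\CC$. A change of frame in $\GL_g(\ZZ)$ preserves the square of the theta series and multiplies the volume form by the determinant. This gives the first formula.

The changes in the second formula are generated by the $T_v$ with $v$ primitive in $\langle e_1,\dots,e_g\rangle$. By Lemma \ref{lem:moves}(ii), $T_v$ multiplies $\delta(F)$ by $i^{(a^tv)^2}$, which equals $\psi(y(x),y(T_vx))$.
\end{proof}

In particular, for an ordinary elliptic curve in characteristic $2$ with $\Theta=\cO(0)\otimes\om$, the infinitesimal group $\mu_4\subset\underline{\Aut}(A[4])$ acts faithfully on the multiplier. The extension of Deligne's character to characteristic $2$ is thus non-trivial, although it is trivial on geometric points.

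\end{document}
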